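\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathrm{Var}}

\title{\boldmath Exact Statistics of Vortices in a Newborn Superconductor: Beyond Independent Defect Formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The number of vortices left by a quench is usually described by binomial-type distributions, which treat the junctions between Kibble-Zurek domains as independent trials. Neighboring junctions share domains and are not independent. We remove this assumption and derive the counting statistics from random domain phases and the geodesic rule. On every closed surface and for every pattern of triple junctions, the variance equals the mean and the third cumulant is at most $7/10$ of the mean. For patterns without short enclosing loops, the first four cumulants are exactly in the ratio $1:1:7/10:-9/35$. We prove that the even-Poissonian law observed in a holographic superconductor becomes exact for a large mean number of vortices, and find its leading error. No model of independent trials achieves a smaller order of error. The tails are not Poissonian, and the largest vortex number in a series of quenches never has a Weibull limit law. We also obtain exact variances for open boundaries, an applied magnetic field, vortex strings and monopoles.}

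\begin{document}
\maketitle
\flushbottom

\section{Introduction}

A system driven through a continuous phase transition in a finite time $\tau_Q$ cannot order uniformly. It splits into domains that break the symmetry independently, and defects are trapped where the domains meet~\cite{Kibble,Zurek}. The Kibble-Zurek mechanism (KZM) fixes the size of the domains, and with it the mean number of defects~\cite{DZ}.

Fluctuations about this mean were first shown to be universal in a quantum chain~\cite{dC}. G\'omez-Ruiz, Mayo and del Campo then proposed a general model in which each junction of domains is an independent Bernoulli trial~\cite{GMC}. Del Campo et al.\ tested it on a holographic superconductor on a torus~\cite{Holo}. They found that the vortex number is well fitted by a binomial law restricted to even outcomes, taken in its Poissonian limit. They also fitted the maxima over blocks of runs by a Weibull law.

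The same picture has since been applied to Bose gases~\cite{TdC,Patra}, vortex loops~\cite{Strings} and weakly first-order transitions~\cite{Rottman}. Its most general form allows a different success probability at each junction. The resulting Poisson binomial distribution was proposed as the universal law in a study of a holographic superfluid disk with half a million runs per quench time~\cite{Disk}. In these works independence is assumed and the success probabilities are free parameters.

The domain picture itself has no such freedom. With random phases and the geodesic rule~\cite{Kibble,VV}, a triple junction traps a vortex with probability $1/4$~\cite{Bowick}, and nearby defects are correlated~\cite{LP}. Independent trials with this probability would give a variance of three quarters of the mean, whereas Ref.~\cite{Holo} found the two to agree within errors. A different approach identifies defects with the zeros of a smooth Gaussian field~\cite{LM,Chesler}. For such zeros, cumulant asymptotics and a central limit theorem have been proved~\cite{AGLS}.

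In this work we keep the domain picture and drop the independence assumption. We compute the first four cumulants exactly and obtain the distribution, including its tails near the mean density, with a controlled error. This gives a derivation of the even-Poissonian law of Ref.~\cite{Holo} with no fitted success probability, and shows where that law fails. It also shows that, within the domain picture, the binomial, Poisson binomial and Weibull laws are not exact. Our statements are theorems about the domain model. We do not derive that model from the bulk equations of motion.

\section{Formation of vortices in a newborn superconductor}\label{model}

Consider a sample of area $A$ forming a closed, connected, oriented surface, such as the torus of Ref.~\cite{Holo}. In a generic pattern, domains meet three at a time. We represent the domains by the $V$ vertices of a simplicial triangulation, with edges joining neighboring domains. The junctions are its $N$ triangles, and there are $E=3N/2$ edges. The quench enters only through
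\begin{equation}
N\propto A/\hat\xi^{\,2}\propto\tau_Q^{-2\nu/(1+z\nu)},\label{KZ}
\end{equation}
where $\hat\xi$ is the KZM length and $\nu,z$ are the critical exponents. As in the binomial model, $N$ is held fixed. We write $\lambda=N/4$.

The domains carry independent, uniformly distributed phases $\theta_a$. By the geodesic rule, the phase interpolates between neighbors along the shorter arc. Let $\delta_{ab}\in(-\frac12,\frac12)$ be $(\theta_b-\theta_a)/2\pi$ modulo one. The vorticity of the triangle $abc$ is
\begin{equation}
\delta_{ab}+\delta_{bc}+\delta_{ca}\in\{0,\pm1\}.
\end{equation}
It is nonzero when the origin lies in the convex hull of $e^{i\theta_a},e^{i\theta_b},e^{i\theta_c}$. Equivalently, $\theta_c+\pi$ lies on the shorter arc between $\theta_a$ and $\theta_b$. We count the number $n$ of triangles with nonzero vorticity. Each edge contributes to two triangles with opposite signs, so the total vorticity vanishes and $n$ is even.

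We call a pattern \emph{simple} if it is not the tetrahedron, every cycle of three edges bounds a triangle, and every cycle of four edges has a diagonal. In a simple pattern no loop of three or four domains encloses other domains or wraps a handle. The honeycomb pattern of $L\times L$ domains on a torus is simple for $L\ge5$, but the definition requires no symmetry.

For statements about large $\lambda$ we assume that no domain has more than $\Delta$ neighbors, with $\Delta$ fixed. Then $V\le N\le\Delta V/3$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\Delta$.

\section{Methods}\label{methods}

\subsection{Ising representation}

We separate each phase into an axis and a sign, as in Wendel's argument for random convex hulls~\cite{Wendel} and in the embedding of Ising variables in spin models~\cite{Wolff}:
\begin{equation}
e^{i\theta_a}=\sigma_ae^{i\varphi_a},\qquad \varphi_a\in[0,\pi),\quad\sigma_a=\pm1.
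\end{equation}
All these variables are independent and uniform. If $\varphi_a<\varphi_b<\varphi_c$, then $e^{i\varphi_b}$ is a positive combination of $e^{i\varphi_a}$ and $e^{i\varphi_c}$. Hence $abc$ holds a vortex exactly when $\sigma_a=\sigma_c=-\sigma_b$. The indicator of this event is
\begin{equation}
\tfrac14\left(1-\sigma_a\sigma_b-\sigma_b\sigma_c+\sigma_a\sigma_c\right).
\end{equation}
Set $\eta(ab|u)=1$ if $\varphi_u$ lies between $\varphi_a$ and $\varphi_b$, and $\eta(ab|u)=-1$ otherwise. Each edge $ab$ has two opposite vertices $u,v$. Summing the indicators over all triangles gives
\begin{equation}
n=\lambda+\frac12\sum_{ab}j_{ab}\,\sigma_a\sigma_b,\qquad
j_{ab}=\frac{\eta(ab|u)+\eta(ab|v)}2\in\{0,\pm1\}.\label{ising}
\end{equation}
Thus, for given axes, the vortex number is an Ising energy evaluated at infinite temperature. Only the ordering of the axes matters. The law of $n$ is therefore the same for every continuous phase distribution that is invariant under $\theta\to\theta+\pi$.

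\subsection{Cycle expansion}

Let $K(t)=\log\av{e^{tn}}=\sum_{r\ge1}\kappa_rt^r/r!$ and $W=\sum_ej_e^2$. The usual high-temperature expansion performs the average over the signs:
\begin{equation}
e^{K(t)}=e^{\lambda t}\Big\langle\cosh^W\!\big(\tfrac t2\big)\sum_\Gamma\tanh^{|\Gamma|}\!\big(\tfrac t2\big)\prod_{e\in\Gamma}j_e\Big\rangle.\label{gen}
\end{equation}
Here $\Gamma$ runs over the sets of edges that meet every vertex an even number of times. Those with one to four edges are the cycles of length three and four. Let $C_k$ be the sum of $\prod_ej_e$ over the cycles of length $k$. The logarithm of the expression inside the average is
\begin{equation}
\frac{Wt^2}8+\frac{C_3t^3}8+\Big(\frac{C_4}{16}-\frac W{192}\Big)t^4+\cdots,
\end{equation}
from which
\begin{equation}
\kappa_1=\lambda,\quad\kappa_2=\frac{\av W}4,\quad\kappa_3=\frac{3\av{C_3}}4,\quad
\kappa_4=-\frac{\av W}8+\frac{3\Var W}{16}+\frac{3\av{C_4}}2.\label{cyc}
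\end{equation}
To evaluate these averages we view the axes as uniform points on a circle of unit length. The coupling $j_{ab}$ vanishes when the chords $ab$ and $uv$ cross, which has probability $1/3$. Hence $\av W=2E/3=N$. The other averages are computed in Appendix~\ref{appA}.

\section{Vortex counting statistics}

\subsection{Exact cumulants}

\emph{For every pattern on every closed surface,}
\begin{equation}
\kappa_1=\kappa_2=\lambda,\qquad\kappa_3\le\frac7{10}\lambda.\label{k123}
\end{equation}
\emph{For every simple pattern,}
\begin{equation}
\kappa_1:\kappa_2:\kappa_3:\kappa_4=1:1:\frac7{10}:-\frac9{35}.\label{ratios}
\end{equation}
There are no finite-size corrections, and neither the genus nor the arrangement of the domains appears. By Eq.~\eqref{KZ}, all four cumulants in Eq.~\eqref{ratios} follow the KZM power law. Table~\ref{tab} compares the ratios with those of independent trials.

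\begin{table}[h]
\centering
\begin{tabular}{l|ccc}
&$\kappa_2/\kappa_1$&$\kappa_3/\kappa_1$&$\kappa_4/\kappa_1$\\\hline
Geodesic rule, simple pattern&$1$&$7/10$&$-9/35$\\
Poisson&$1$&$1$&$1$\\
Binomial with $p=1/4$&$3/4$&$3/8$&$-3/32$
\end{tabular}
\caption{Cumulant ratios. Restricting the last two laws to even outcomes changes their ratios by terms exponentially small in the mean.}\label{tab}
\end{table}

The equality of variance and mean, observed in Ref.~\cite{Holo}, is therefore not a sign that vortices are rare and independent. The positive correlation of adjacent junctions exactly makes up the binomial deficit. The difference from Poissonian statistics first appears in $\kappa_3$, which the sample of Ref.~\cite{Holo} could not resolve. If the pattern is itself random and independent of the phases, conditioning on it gives $\kappa_2=\kappa_1+\Var(N)/16$.

\subsection{Full distribution}

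\emph{There is $y_0=y_0(\Delta)>0$ such that, for even $k$ with $|k-\lambda|\le y_0\lambda$,}
\begin{equation}
P(k)=\sqrt{\frac2{\pi K''(t)}}\;e^{K(t)-tk}\left[1+O(\lambda^{-1})\right],\qquad K'(t)=k.\label{saddle}
\end{equation}
This is proved in Appendix~\ref{appB}, together with the next two formulas. Let $P_{\rm EP}(k)={\rm sech}(\lambda)\lambda^k/k!$ be the even-Poissonian (EP) law of Ref.~\cite{Holo}. Put $x=(k-\lambda)/\sqrt\lambda$ and $\gamma=1-\kappa_3/\lambda$, so that $\gamma\ge3/10$. In the same range of $k$,
\begin{equation}
\log\frac{P(k)}{P_{\rm EP}(k)}=-\frac\gamma6\,\frac{x^3-3x}{\sqrt\lambda}+O\Big(\frac{1+x^4}\lambda\Big).\label{ratio}
\end{equation}
The total variation distance between the two laws is
\begin{equation}
\frac12\sum_k|P(k)-P_{\rm EP}(k)|=\frac{\gamma\,(1+4e^{-3/2})}{6\sqrt{2\pi\lambda}}+O(\lambda^{-1}).\label{tv}
\end{equation}
The EP law is thus asymptotically exact, although the success probability is not small and the trials are dependent. For simple patterns the leading error is about $0.038/\sqrt\lambda$.

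Adjustable success probabilities cannot improve the order of this error. \emph{For large $\lambda$, every Poisson binomial law restricted to even outcomes is at total variation distance at least $c/\sqrt\lambda$ from $P$.} This holds for any number of trials and any probabilities $p_i$. The obstruction is the sign of one combination of cumulants:
\begin{equation}
\kappa_3-3\kappa_2+2\kappa_1\;
\begin{cases}=2\sum_ip_i^3\ge0&\text{for independent trials},\\[1mm]
\le-3\lambda/10&\text{for the geodesic rule}.\end{cases}\label{witness}
\end{equation}
Appendix~\ref{appC} turns this into the bound on the distance.

\subsection{Boundaries, magnetic flux and three dimensions}\label{ext}

The variance remains exactly computable in other settings (Appendix~\ref{appE}). On a surface with $B$ boundary edges,
\begin{equation}
\kappa_1=\frac N4,\qquad\kappa_2=\kappa_1-\frac B{48}.\label{disk}
\end{equation}
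On a closed surface threaded by $\beta$ flux quanta per triangle, with $|\beta|\le\frac12$ and $N\beta$ an integer,
\begin{equation}
\kappa_1=N\Big(\frac14+\beta^2\Big),\qquad\kappa_2=\kappa_1-N\beta^2\left(5-8|\beta|+4\beta^2\right).\label{flux}
\end{equation}
The variance falls from the Poissonian value at $\beta=0$ to zero at $|\beta|=\frac12$.

In a closed three-dimensional sample, let $d_e\ge3$ be the number of triangles containing the edge $e$, and put $\bar d=\sum_ed_e^2/\sum_ed_e$. The length of the vortex strings is measured by the number of triangles they pierce. Monopoles of an order parameter on $S^2$ sit in the tetrahedra. For these two counts,
\begin{equation}
\frac{\kappa_2}{\kappa_1}\bigg|_{\rm strings}=\frac12+\frac{\bar d}4,\qquad
\frac{\kappa_2}{\kappa_1}\bigg|_{\rm monopoles}=\frac{11}8+\frac34\Big(1-\frac8{\pi^2}\Big)(\bar d-3).\label{3d}
\end{equation}
Both ratios exceed one, which is impossible for a sum of independent Bernoulli trials.

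\section{Large fluctuations}\label{large}

The agreement with the EP law does not extend to rare events. For a simple pattern and $y=k/\lambda-1$ with $|y|\le y_0$, Eqs.~\eqref{ratios} and~\eqref{saddle} give
\begin{equation}
-\log P(k)=\lambda\Big[\frac{y^2}2-\frac{7y^3}{60}+\frac{403y^4}{5600}+O(|y|^5)\Big]+O(\log\lambda).\label{rate}
\end{equation}
For the EP law the bracket is $y^2/2-y^3/6+y^4/12+\cdots$. The two probabilities differ by a factor of order one when $|k-\lambda|$ is of order $\lambda^{2/3}$, and by a factor exponential in $\lambda$ at small fixed $y\ne0$. The EP law overestimates the probability of an excess of vortices and underestimates that of a deficit.

Next let $n_M$ be the largest vortex number in $m$ independent quenches. Appendix~\ref{appD} establishes three regimes, for arbitrary patterns with at most $\Delta$ neighbors per domain.
\begin{enumerate}
\item If $m$ is fixed and $\lambda\to\infty$, then $(n_M-\lambda)/\sqrt\lambda$ converges in law to the maximum of $m$ independent standard Gaussians.
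\item If $m\to\infty$ and $\log m=o(\lambda)$, there are numbers $b$ and $t>0$, depending on $m$ and the pattern, with
\begin{equation}
{\rm Prob}\left[t(n_M-b)<s\right]\to\exp(-e^{-s}).\label{gumbel}
\end{equation}
This is the Gumbel law.
\item If $\log m\ge\epsilon V$ with $\epsilon>0$, there is an integer $b$ such that, for all integers $r\ge1$,
\begin{equation}
{\rm Prob}\left(|n_M-b|>r\Delta\right)\le e^{-\epsilon r}+\exp(-e^{\epsilon r/2}).\label{window}
\end{equation}
The maximum stays in a window of bounded width.
\end{enumerate}
As a consequence, \emph{no sequence of patterns, block sizes and affine rescalings makes $n_M$ converge to a Weibull law.}

This is compatible with the fits of Ref.~\cite{Holo}. At finite block size, Gaussian maxima are better fitted by a Weibull law than by their Gumbel limit, with a negative shape parameter that slowly tends to zero~\cite{FT}. The shape parameters in Ref.~\cite{Holo} show such a drift. They are $-0.184$ and $-0.149$ for $m=5$ and $10$ at $\tau_Q=1000$, and $-0.113$ and $-0.090$ for $m=15$ and $105$ at $\tau_Q=20$.

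\section{Discussion}

Random domain phases and the geodesic rule determine the vortex statistics once the pattern is given, and for simple patterns the first four cumulants depend only on the number of junctions. The EP law emerges as an asymptotic description of typical events. Correlations between junctions show up in the third cumulant and in the tails, and no choice of independent success probabilities reproduces them.

Published data allow a first comparison. For the holographic disk, Ref.~\cite{Disk} reports power-law amplitudes of $\kappa_1,\kappa_2,\kappa_3$ equal to $992\pm71$, $932\pm101$, $670\pm130$ for slow quenches, and $416\pm10$, $378\pm9$, $294\pm9$ for fast ones. The amplitude ratios for $\kappa_3/\kappa_1$ are $0.68$ and $0.71$, close to $7/10$. Those for $\kappa_2/\kappa_1$ are $0.94$ and $0.91$. They lie below one, as Eq.~\eqref{disk} requires, but we do not claim that the boundary accounts for the whole deficit. The comparison is only indicative, since the fitted exponents differ slightly and the sample is not closed.

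The model omits correlations between the phases of different domains, as well as the annihilation of pairs after formation. Both can shift the ratios, and Eq.~\eqref{ratios} is the reference against which such shifts can be measured. A sharp test is the sign of the combination in Eq.~\eqref{witness} on a large torus. The rate function far from the mean remains open. A negative $t$ suppresses vortices, and on the square lattice this weight alone is found numerically to drive a Kosterlitz-Thouless transition~\cite{Bietenholz}.

\appendix

\section{Third and fourth cumulants}\label{appA}

The function $\eta(ab|\cdot)$ takes opposite values on the two arcs with endpoints $a,b$. Given a third vertex $c$, let $A_{ab}$ be the arc that avoids $c$. Then
\begin{equation}
j_{ab}=\eta(ab|c)\left(1-{\bf 1}_{u\in A_{ab}}-{\bf 1}_{v\in A_{ab}}\right),\qquad
\eta(ab|c)\,\eta(bc|a)\,\eta(ca|b)=1.\label{jarc}
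\end{equation}
The second identity holds because exactly two of its factors are negative. Three uniform points cut the circle into arcs whose lengths $\ell_1,\ell_2,\ell_3$ are uniform on the simplex, so
\begin{equation}
\av{\ell_1}=\tfrac13,\qquad\av{\ell_1\ell_2}=\tfrac1{12},\qquad\av{\ell_1\ell_2\ell_3}=\tfrac1{60}.\label{dir}
\end{equation}

\subsection{Third cumulant}

Take a cycle $abc$, apply Eq.~\eqref{jarc} to its three edges, and expand the product. An indicator vanishes if its vertex belongs to the cycle. A product of indicators vanishes if it places one vertex in two different arcs. Therefore
\begin{equation}
\av{j_{ab}j_{bc}j_{ca}}=1-\frac{h_1}3+\frac{h_2}{12}-\frac{h_3}{60}.
\end{equation}
Here $h_k$ counts the ways to choose $k$ edges of the cycle and, for each, an opposite vertex outside the cycle, with all chosen vertices distinct.

If the cycle bounds a triangle, $h_1=3$. When the three outer vertices are distinct, $h_2=3$ and $h_3=1$, and the average is $7/30$. Otherwise $h_2\le2$ and $h_3=0$, and the average is at most $1/6$. If the cycle does not bound a triangle, $h_1=6$ and $h_2\le12$, so the average is at most zero. Hence $\av{C_3}\le7N/30$, and Eq.~\eqref{cyc} gives $\kappa_3\le7\lambda/10$.

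In a simple pattern all cycles of length three bound triangles. Moreover:
\begin{enumerate}
\item[(a)] No four vertices are mutually adjacent. Otherwise their four triangles would form the whole surface, a tetrahedron.
\end{enumerate}
The outer vertices of each triangle are thus distinct, and $\kappa_3=7\lambda/10$.

\subsection{Fourth cumulant}

Assume that the pattern is simple. The two triangles on an edge $e$ form a \emph{diamond} $D_e$. Its \emph{tips} are the vertices opposite to $e$, and by (a) they are not adjacent. We also need:
\begin{enumerate}
\item[(b)] Two non-adjacent vertices have at most two common neighbors. Indeed, any two common neighbors are joined by a diagonal, so three of them would violate (a).
\end{enumerate}
It follows that a diamond is determined by its tips. The cycles of length four are exactly the boundaries of the $E$ diamonds. No outside vertex is adjacent to three vertices of a diamond, since these three either form a triangle or include both tips.

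\paragraph{The average of $C_4$.} Take the diamond on $ac$, with tips $b,d$. By the preceding remarks, the four outer vertices opposite to its boundary edges are distinct and lie outside it. Averaging over them replaces $j_{ab}j_{bc}$ by
\begin{equation}
\eta(ac|b)\,(1-|A_{ab}|)\,(1-|A_{bc}|),
\end{equation}
where the arcs are those cut by $a,b,c$. The same holds for $j_{ad}j_{dc}$ with $d$ in place of $b$. Let $a,c$ cut the circle into arcs of lengths $\ell$ and $1-\ell$. The integral over $b$ in the first arc is, up to its sign,
\begin{equation}
\int_0^\ell(1-s)(1-\ell+s)\,ds=\ell(1-\ell)+\frac{\ell^3}6.
\end{equation}
The second arc contributes with the opposite sign, leaving $\pm[\ell^3-(1-\ell)^3]/6$. The integral over $d$ gives the same factor with the same sign. Thus
\begin{equation}
\av{C_4}=\frac E{36}\int_0^1\left[\ell^3-(1-\ell)^3\right]^2d\ell=\frac{19E}{2520}.\label{C4}
\end{equation}

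\paragraph{The variance of $W$.} Let $Y_e=1-j_e^2$ indicate that the two chords of $D_e$ cross. It has mean $1/3$ and variance $2/9$, and it is invariant under a common rotation of the axes. Two diamonds that share at most one vertex therefore give independent variables. By (b), the vertices shared by two different diamonds are mutually adjacent. This leaves two cases.

First, the diamonds may share a triangle. There are $3N=2E$ such unordered pairs. Given the triangle, $Y_e=1$ when the outer vertex of $e$ falls in the arc of $e$. The two outer vertices are distinct, so by Eq.~\eqref{dir} the covariance is $\frac1{12}-\frac19=-\frac1{36}$.

Second, they may share only the two ends of an edge $f$. Then $e$ and $e'$ are edges other than $f$, one in each of the two triangles on $f$. Each of these four choices does give diamonds sharing only $f$. Otherwise they would share a triangle on $f$, and one of them would contain both triangles on $f$ and equal $D_f$. So there are $4E$ unordered pairs.

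The edge $f$ joins an end of $e$ to a tip of $D_e$. Let its ends cut the circle into arcs of lengths $\ell$ and $1-\ell$. The chords cross if the other two vertices of $D_e$ fall in the same arc in one prescribed order, which has probability
\begin{equation}
\tfrac12\ell^2+\tfrac12(1-\ell)^2=\tfrac12-\ell(1-\ell).
\end{equation}
The same holds for $e'$, independently given $f$. The covariance is the variance of $\ell(1-\ell)$, which is $\frac1{180}$. Adding all terms,
\begin{equation}
\Var W=E\Big(\frac29-\frac4{36}+\frac8{180}\Big)=\frac{7E}{45}.
\end{equation}
With $E=6\lambda$, Eqs.~\eqref{cyc} and~\eqref{C4} yield
\begin{equation}
\kappa_4=E\Big(-\frac1{12}+\frac7{240}+\frac{19}{1680}\Big)=-\frac{3E}{70}=-\frac{9\lambda}{35}.
\end{equation}

\section{Full counting statistics of vortices: asymptotic formulas}\label{appB}

\subsection{Analyticity}

We use a theorem of F\'eray, M\'eliot and Nikeghbali~\cite[Section~9]{FMN}. Suppose that $N$ variables bounded by one are indexed by the nodes of a graph of maximal degree $D$, and that disjoint sets of nodes with no edge between them give independent families. Then the cumulants of their sum obey
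\begin{equation}
|\kappa_r|\le2^{r-1}r^{r-2}N(D+1)^{r-1}.
\end{equation}
We apply it to the vortex indicators, joining triangles that share a vertex, so that $D+1\le3\Delta$. Since $r^r\le e^rr!$, the series for $K(t)$ converges and is bounded by $N$ for complex $|t|\le1/(12e\Delta)$. On half this disk, each derivative of $K$ is $O(\lambda)$ by Cauchy's estimate.

As $K'(0)=K''(0)=\lambda$, there is $t_0\in(0,1)$, depending only on $\Delta$ and smaller than half the radius just used, such that
\begin{equation}
\lambda/2\le K''(t)\le2\lambda\qquad(-t_0\le t\le t_0).
\end{equation}
So $K'(t)=k$ has a solution in this interval whenever $|k-\lambda|\le y_0\lambda$, with $y_0=t_0/2$. The Chernoff bound gives
\begin{equation}
{\rm Prob}\left[\pm(n-\lambda)\ge s\right]\le e^{-s^2/4\lambda}\qquad(0\le s\le2t_0\lambda).\label{chern}
\end{equation}

\subsection{Decay of the characteristic function}

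Give the phases the weight $e^{tn-K(t)}$, with $|t|\le t_0$. Let $P_t$ be the resulting law of $n$ and $\tilde P_t(w)$ its characteristic function. We claim that
\begin{equation}
|\tilde P_t(w)|\le\exp(-c\lambda\sin^2w)\qquad\text{for all real }w.\label{decay}
\end{equation}
The proof uses the conditioning method of Dobrushin and Tirozzi~\cite{DT}.

Choose greedily at least $V/(2\Delta^3)$ vertices at mutual graph distance four or more. Each chosen vertex $a$ forms a block with its neighbors, and no triangle meets two blocks. Given the phases outside the blocks, the blocks are independent and $n$ is a constant plus one term per block. At most $\Delta(\Delta+1)$ triangles meet a block. The conditional density of its phases, and that of $\theta_a$ given all other phases, are therefore bounded below by a positive constant.

With conditional probability at least $c$, one specified neighbor of $a$ has its phase in $[\pi/2,2\pi/3]$ and all the others have theirs in $[0,\pi/6]$. On this event, fix every phase except $\theta_a$. The triangles at $a$ hold exactly two vortices if $\theta_a+\pi\in(\pi/6,\pi/2)$, namely in the two triangles containing the specified neighbor. They hold none if $\theta_a+\pi\in(\pi,2\pi)$. No other triangle depends on $\theta_a$.

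A variable taking two values that differ by two, each with probability at least $c$, has a characteristic function of squared modulus at most $1-4c^2\sin^2w$. Averaging over the neighbors, each block contributes a factor of modulus at most $1-c\sin^2w$, with a new constant. The product over blocks proves Eq.~\eqref{decay}.

\subsection{Fourier inversion}

Since $n$ is even, for even $k$ we have
\begin{equation}
P(k)=e^{K(t)-tk}P_t(k),\qquad P_t(k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\tilde P_t(w)e^{-iwk}\,dw.
\end{equation}
By Eq.~\eqref{decay}, the region $|w|>\lambda^{-1/3}$ contributes $O(e^{-c\lambda^{1/3}})$. In the remaining region,
\begin{equation}
\tilde P_t(w)=e^{K(t+iw)-K(t)}=e^{iK'w-K''w^2/2}\Big[1-\frac{iK'''w^3}6+O(\lambda w^4+\lambda^2w^6)\Big].
\end{equation}
Integration gives, uniformly in even $k$,
\begin{equation}
P_t(k)=\sqrt{\frac2{\pi K''}}\left[e^{-(k-K')^2/2K''}+O(\lambda^{-1/2})\right].\label{llt}
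\end{equation}
If $k=K'(t)$, the cubic term is odd in $w$ and drops out. The error in the bracket is then $O(\lambda^{-1})$, which proves Eq.~\eqref{saddle}.

\subsection{Comparison with the even-Poissonian law}

Write $tk-K(t)=\lambda J(y)$, with $y=k/\lambda-1$ and $K'(t)=k$. Then $J'=t$ and $J''=\lambda/K''$. Differentiating, and using the bounds on the derivatives of $K$,
\begin{align}
J(y)&=\frac{y^2}2-\frac{\kappa_3}\lambda\frac{y^3}6+\Big(\frac{3\kappa_3^2}{\lambda^2}-\frac{\kappa_4}\lambda\Big)\frac{y^4}{24}+O(|y|^5),\\
K''(t)&=\lambda+\kappa_3y+O(\lambda y^2).
\end{align}
The first line gives Eq.~\eqref{rate}. By Stirling's formula, $P_{\rm EP}$ obeys Eq.~\eqref{saddle} with $K(t)=\lambda(e^t-1)$, for which $\kappa_3=\lambda$. Subtracting the two logarithms,
\begin{equation}
\log\frac{P(k)}{P_{\rm EP}(k)}=\gamma\Big(\frac y2-\frac{\lambda y^3}6\Big)+O(y^2+\lambda y^4+\lambda^{-1}).
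\end{equation}
This is Eq.~\eqref{ratio}, since $y=x/\sqrt\lambda$.

Both laws give the region $|x|>\lambda^{1/10}$ a probability $O(e^{-c\lambda^{1/5}})$, by Eq.~\eqref{chern} and its Poissonian analogue. In the complementary region, with $g$ the standard Gaussian density,
\begin{equation}
P(k)-P_{\rm EP}(k)=\frac{2g(x)}{\sqrt\lambda}\Big[-\frac{\gamma\,(x^3-3x)}{6\sqrt\lambda}+O\Big(\frac{1+x^6}\lambda\Big)\Big].
\end{equation}
The values of $x$ are spaced by $2/\sqrt\lambda$, so the sum of the absolute values is a Riemann sum. As $(x^3-3x)g(x)$ is the derivative of $(1-x^2)g(x)$,
\begin{equation}
\int|x^3-3x|\,g(x)\,dx=\frac{2+8e^{-3/2}}{\sqrt{2\pi}},
\end{equation}
and Eq.~\eqref{tv} follows.

\section{Poisson binomial distributions restricted to even outcomes}\label{appC}

Let $X$ be a sum of independent Bernoulli variables, with cumulants $k_r$ and characteristic function $\chi$. Let $X_{\rm e}$ be $X$ conditioned to be even. Suppose, for a contradiction, that along some sequence with $\lambda\to\infty$ the distance between $X_{\rm e}$ and $n$ is $o(\lambda^{-1/2})$. We may assume $k_2>0$, since $n$ is far from any constant.

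Each trial has $|1-p+pe^{iw}|^2=1-2p(1-p)(1-\cos w)$, so
\begin{equation}
|\chi(w)|\le e^{-k_2(1-\cos w)}.\label{chib}
\end{equation}
In particular $X$ is even with probability at least $(1-e^{-2k_2})/2$, and
\begin{equation}
\Var X_{\rm e}\le\frac{2k_2}{1-e^{-2k_2}}\le1+2k_2.
\end{equation}
By Eq.~\eqref{llt}, every value of $n$ has probability $O(\lambda^{-1/2})$. Chebyshev's inequality for $X_{\rm e}$ then forces $k_2\ge c\lambda$.

Take $w=s/\sqrt\lambda$ with $0\le s\le2$. The characteristic function of $X_{\rm e}$ is
\begin{equation}
\frac{\chi(w)+\chi(w+\pi)}{1+\chi(\pi)}=\chi(w)+O(e^{-c\lambda}).
\end{equation}
Hence $\chi(w)=\tilde P_0(w)+o(\lambda^{-1/2})$ uniformly in $s$. Since $|\tilde P_0(w)|\to e^{-s^2/2}$, Eq.~\eqref{chib} gives $k_2=O(\lambda)$.

For small $w$, the fourth derivative of $\log(1-p+pe^{iw})$ is bounded by a constant times $p(1-p)$. We can thus expand both logarithms, taken continuously from $w=0$, to third order with error $O(\lambda^{-1})$:
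\begin{equation}
\frac{i(k_1-\lambda)s}{\lambda^{1/2}}-\frac{(k_2-\lambda)s^2}{2\lambda}-\frac{i(k_3-\kappa_3)s^3}{6\lambda^{3/2}}=o(\lambda^{-1/2}).
\end{equation}
The real part gives $k_2=\lambda+o(\sqrt\lambda)$. The imaginary parts at $s=1$ and $s=2$ give $k_1=\lambda+o(1)$ and $k_3=\kappa_3+o(\lambda)$. Therefore
\begin{equation}
2\sum_ip_i^3=k_3-3k_2+2k_1\le-\frac3{10}\lambda+o(\lambda),
\end{equation}
which is impossible.

\section{Extreme values of the vortex number}\label{appD}

Let $Q(k)={\rm Prob}(n\ge k)$, so that ${\rm Prob}(n_M<k)=[1-Q(k)]^m$.

\paragraph{Fixed blocks.} All cumulants are $O(\lambda)$ and $\kappa_2=\lambda$, so $(n-\lambda)/\sqrt\lambda$ converges to a standard Gaussian. This gives the first regime.

\paragraph{Gumbel regime.} Let $b$ be the smallest even integer with $Q(b)\le1/m$. The Gaussian limit gives $(b-\lambda)/\sqrt\lambda\to\infty$, and Eq.~\eqref{chern} gives $b\le\lambda+2\sqrt{\lambda\log m}+2$. The solution of $K'(t)=b$ therefore satisfies $t\to0$ and $t\sqrt\lambda\to\infty$. For even $h$ with $th$ bounded,
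\begin{equation}
Q(b+h)=e^{K(t)-tb}\sum_{k\ge h,\ k\ {\rm even}}e^{-tk}P_t(b+k)
=e^{K(t)-tb}\sqrt{\frac2{\pi K''}}\;\frac{e^{-th}}{2t}\,[1+o(1)].
\end{equation}
The last step uses Eq.~\eqref{llt}. The sum is dominated by $k=O(1/t)=o(\sqrt\lambda)$, where the bracket in that equation tends to one, and the bracket is bounded for all $k$.

Taking $h=-2$ shows that $Q(b-2)/Q(b)\to1$, and so $mQ(b)\to1$. Thus $mQ(b+s/t)\to e^{-s}$, which is Eq.~\eqref{gumbel}.

\paragraph{Exponentially large blocks.} The Loomis-Whitney inequality~\cite{LW} states that a set $S$ in the unit cube of dimension $V$ satisfies $|S|^{V-1}\le\prod_a|S_a|$, where $S_a$ is its projection along the $a$th axis. Take for $S$ the event $n\ge k+\Delta$. Changing one phase changes $n$ by at most $\Delta$, so $|S_a|\le Q(k)$. Hence
\begin{equation}
Q(k+\Delta)^{1-1/V}\le Q(k).\label{LWeq}
\end{equation}
Let $b$ now be the largest integer with $Q(b)\ge1/m$. Iterating Eq.~\eqref{LWeq} upward gives
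\begin{equation}
mQ(b+1+r\Delta)\le m^{1-(1-1/V)^{-r}}\le m^{-r/V}\le e^{-\epsilon r}.
\end{equation}
Iterating downward gives, for $r\le V$,
\begin{equation}
mQ(b-r\Delta)\ge m^{1-(1-1/V)^r}\ge m^{r/2V}\ge e^{\epsilon r/2}.
\end{equation}
For $r>V$ the value $b-r\Delta$ is negative, because $b\le N\le\Delta V/3$. These bounds prove Eq.~\eqref{window}.

\paragraph{Absence of a Weibull limit.} Any sequence of patterns and block sizes has a subsequence on which either $\lambda$ is bounded or one of the three regimes applies. If $\lambda$ is bounded, or in the third regime, some value of $n_M$ has probability bounded away from zero. No rescaling can then converge to a continuous law. In the first two regimes, the convergence of types theorem fixes any nondegenerate limit up to an affine map. Those limits are supported on the whole real line, whereas a Weibull law has a finite endpoint.

\section{Variance in other geometries}\label{appE}

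\paragraph{Boundaries and strings.} By rotation invariance, triangles sharing at most one vertex give independent indicators. Given the phases on an edge, each triangle on it holds a vortex with probability $|\delta_{ab}|$, independently of the others. Two such triangles have covariance $\frac1{12}-\frac1{16}=\frac1{48}$. For any simplicial complex with $N$ triangles, $d_e$ of which contain $e$,
\begin{equation}
\kappa_2=\frac{3N}{16}+\frac1{48}\sum_ed_e(d_e-1),\qquad\sum_ed_e=3N.
\end{equation}
On a surface the first sum equals $3N-B$. This proves Eq.~\eqref{disk} and, for $B=0$, independently confirms $\kappa_2=\lambda$. In three dimensions the sum equals $3N(\bar d-1)$, which gives the first ratio in Eq.~\eqref{3d}.

\paragraph{Magnetic flux.} In a fixed background field, let $\delta_{ab}\in(-\frac12,\frac12)$ be the gauge-invariant phase difference. The vorticity is $\delta_{ab}+\delta_{bc}+\delta_{ca}+\beta\in\{0,\pm1\}$, and it vanishes when $|\delta_{ab}+\delta_{bc}+\beta|<\frac12$. Given $\delta_{ab}=\delta$, the two triangles on $ab$ hold vortices independently, with probabilities $|\beta+\delta|$ and $|\beta-\delta|$. Averaging over $\delta$, the one-triangle and two-triangle probabilities are
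\begin{equation}
p=\tfrac14+\beta^2,\qquad p_2=\av{|\delta^2-\beta^2|}=\tfrac1{12}-\beta^2+\tfrac83|\beta|^3.
\end{equation}
All other pairs are independent as before. Then $\kappa_2=N[p(1-p)+3(p_2-p^2)]$, which is Eq.~\eqref{flux}.

\paragraph{Monopoles.} Place independent uniform unit vectors at the vertices of a closed triangulated three-manifold with $T$ tetrahedra. A tetrahedron holds a monopole when the convex hull of its four vectors contains the origin, which has probability $1/8$~\cite{Wendel}. Tetrahedra sharing at most one vertex are independent.

Given a face, the probability is $\Omega/4\pi$, where $\Omega=\alpha_1+\alpha_2+\alpha_3-\pi$ is the area of the spherical triangle spanned by its vectors. Each angle is uniform on $[0,\pi]$. The angles are uncorrelated, because reversing the first vector fixes $\alpha_1$ and sends $\alpha_2$ to $\pi-\alpha_2$. So $\Var\,\Omega=\pi^2/4$, a classical value~\cite{Miles}, and tetrahedra sharing a face have covariance $1/64$.

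Given an edge whose vectors make an angle $\psi$, consider the linear relation among the four vectors. A monopole occurs when all its coefficients have the same sign. The first two signs agree with probability $\psi/\pi$, since the plane of the other two vectors meets the plane of the first two in a uniformly distributed line. The other two signs are independent fair coins. The conditional probability is thus $\psi/4\pi$. As $\psi$ has density $\frac12\sin\psi$ and variance $\pi^2/4-2$, tetrahedra sharing only an edge have covariance $(1-8/\pi^2)/64$.

There are $4T$ ordered pairs sharing a face, and $\sum_ed_e(d_e-3)=6T(\bar d-3)$ sharing only an edge. Therefore
\begin{equation}
\kappa_2=\frac T{64}\Big[7+4+6\Big(1-\frac8{\pi^2}\Big)(\bar d-3)\Big].
\end{equation}
Dividing by $\kappa_1=T/8$ gives the second ratio in Eq.~\eqref{3d}.

\end{document}
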